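\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{Slow points of the KPZ fixed point and of directed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

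\begin{abstract}
We study the times at which the KPZ fixed point, observed at one site, is H\"older-$1/3$ from the right with no logarithmic correction. We prove that such slow points exist for every initial condition with at most parabolic growth. The smallest pointwise H\"older constant, in the sense of an infimum over times, is a universal positive number. Above this number, the times with constant at most $\theta$ have Hausdorff dimension $1-\lambda(\theta)$, where $\lambda$ is a boundary crossing exponent of the stationary process. We show that $\lambda$ is strictly decreasing where finite and that $\log\lambda(\theta)\sim-\frac23\theta^{3/2}$ as $\theta\to\infty$. We also prove the existence of slow points, a critical constant and a dimension formula for all geodesics of the directed landscape simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
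At a typical time the increments of standard Brownian motion obey the law of the iterated logarithm. Kahane \cite{Kah} found exceptional times, called \emph{slow points}, at which the increment over a time $u$ is $O(\sqrt u)$. Dvoretzky \cite{Dvo} had shown that it is never $o(\sqrt u)$. Davis \cite{Dav} and Greenwood and Perkins \cite{GP} identified the critical constant, and Perkins \cite{Per} computed the Hausdorff dimension of the slow points with a given constant. For fractional Brownian motion, existence was proved only recently \cite{EL}, and the dimension formula more recently still \cite{KL}.

We answer the same questions for the two basic random curves of the Kardar--Parisi--Zhang (KPZ) universality class: the height at a site as a function of time, and the geodesic. Both are defined through the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}.

\begin{definition}[Directed landscape and geodesics]
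The directed landscape is the random continuous function $\cL(x,s;y,t)$, for $x,y\in\R$ and $s<t$, with the following properties. It is independent over disjoint time intervals, $\cL(\cdot,s;\cdot,t)$ is an Airy sheet of scale $(t-s)^{1/3}$, and
\begin{equation}\label{eq:comp}
\cL(x,r;y,t)=\max_{z\in\R}\,[\cL(x,r;z,s)+\cL(z,s;y,t)],\qquad r<s<t.
\end{equation}
A continuous function $\pi$ on a compact time interval is a \emph{geodesic} if, for all $r<s<t$ in that interval, $z=\pi(s)$ attains the maximum in \eqref{eq:comp} with $x=\pi(r)$ and $y=\pi(t)$.
\end{definition}

\begin{definition}[KPZ fixed point \cite{MQR,NQR}]
An upper semicontinuous function $f:\R\to[-\infty,\infty)$ is \emph{admissible} if $f\not\equiv-\infty$ and $\sup_z[f(z)-z^2/T]<\infty$ for some $T>0$. Let $T_f\in(0,\infty]$ be the supremum of such $T$. The KPZ fixed point started from $f$ is
\[
\h^f_t(x)=\max_{z\in\R}\,[f(z)+\cL(z,0;x,t)],\qquad 0<t<T_f,
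\]
and $\h_0^f=f$. We write $X^f(t)=\h^f_t(0)$. The \emph{stationary} process is $X=X^B$, where $B$ is a two-sided Brownian motion of variance parameter $2$, independent of $\cL$.
\end{definition}

\subsection{Main results}
For a continuous function $\varphi$ on an interval, and $t$ in the interior of that interval, put
\[
\osc\varphi(t)=\limsup_{u\downarrow0}\frac{|\varphi(t+u)-\varphi(t)|}{u^H},
\qquad S_\theta(\varphi)=\{t:\osc\varphi(t)\le\theta\}.
\]
We always take $H=1/3$ for heights and $H=2/3$ for geodesics. We write $\dim$ for Hausdorff dimension and set $\dim\emptyset=-\infty$. Thus a negative upper bound on the dimension means that the set is empty.

Das, Ghosal and Lin \cite{DGL} proved that at a fixed time the upper envelope of the height increments is $(3/2)^{2/3}u^{1/3}(\log\log u^{-1})^{2/3}$. A fixed time is therefore almost surely not slow. We measure the cost of being slow over many scales by
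\[
P_\theta(\e)=\P\big(|X(t)|\le\theta t^{1/3}\text{ for all }t\in[\e,1]\big),
\]
and define
\[
\lambda_0(\theta)=\liminf_{\e\downarrow0}\frac{\log P_\theta(\e)}{\log\e},\qquad
\lambda(\theta)=\lim_{\theta'\downarrow\theta}\lambda_0(\theta'),\qquad
\theta_*=\inf\{\theta>0:\lambda(\theta)<1\}.
\]
The function $\lambda:(0,\infty)\to[0,\infty]$ is nonincreasing and right-continuous.

\begin{theorem}[Slow points of the height]\label{thm:height}
We have $0<\theta_*<\infty$. For each admissible $f$, the following hold almost surely for all $\theta>0$ and all nonempty open intervals $I\subset(0,T_f)$.
\begin{enumerate}[(a)]
\item $\dim(S_\theta(X^f)\cap I)\le1-\lambda(\theta)$, with equality if $\lambda(\theta)<1$.
\item $\inf_{t\in I}\osc X^f(t)=\theta_*$.
\end{enumerate}
\end{theorem}

The theorem covers narrow wedge and flat data. By conditioning it also covers Brownian data and any other admissible data independent of $\cL$. The next result describes the exponent.

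\begin{theorem}[The boundary crossing exponent]\label{thm:exp}
The function $\lambda$ is strictly decreasing on $\{\lambda<\infty\}$. There is $c>0$ such that $\lambda(\theta)\ge c\theta^{-3}$ for small $\theta$. As $\theta\to\infty$,
\[
\lambda(\theta)=\exp\big(-(\tfrac23+o(1))\theta^{3/2}\big).
\]
\end{theorem}

In particular, the times with $\osc X^f(t)<\infty$ form a set of dimension one. The constant $2/3$ comes from the upper tail of the Baik--Rains distribution.

We turn to geodesics. Let $\Gamma:[0,\infty)\to\R$ be the semi-infinite geodesic from the origin with $\Gamma(t)/t\to0$. Put
\begin{gather*}
Q_\theta(\e,r)=\P\big(|\Gamma(1+u)-\Gamma(1)|\le\theta u^{2/3}\text{ for all }u\in[\e,r]\big),\\
\kappa_0(\theta)=\inf_{r>0}\liminf_{\e\downarrow0}\frac{\log Q_\theta(\e,r)}{\log\e},
\qquad\kappa(\theta)=\lim_{\theta'\downarrow\theta}\kappa_0(\theta').
\end{gather*}

\begin{theorem}[Slow points of geodesics]\label{thm:geo}
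We have $\kappa(\theta)\to\infty$ as $\theta\downarrow0$ and $\kappa(\theta)\to0$ as $\theta\to\infty$. There is a constant $\theta_{\rm geo}\in(0,\infty)$ such that the following hold almost surely, for all geodesics $\pi$ and all $\theta>0$.
\begin{enumerate}[(a)]
\item $\dim S_\theta(\pi)\le1-\kappa(\theta)$, with equality if $\kappa(\theta)<1$.
\item $\inf_t\osc\pi(t)=\theta_{\rm geo}$, where $t$ ranges over the interior times of $\pi$.
\end{enumerate}
\end{theorem}

We do not determine the numerical values of $\theta_*$ and $\theta_{\rm geo}$, or whether the infima are attained. Theorem \ref{thm:geo} gives $\kappa\ge1$ below $\theta_{\rm geo}$ and $\kappa\le1$ above it. Our proof of strict monotonicity applies only to heights, so we leave the following open.

\begin{conjecture}
The function $\kappa$ is strictly decreasing on $\{\kappa<\infty\}$.
\end{conjecture}

\subsection{Proof ideas}
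The upper bounds on dimension are first moment estimates. The usual route to a matching lower bound is a second moment estimate, for which one bounds the probability of being slow on two ranges of scales from below by a product. For Brownian motion such a bound comes from the Markov property, and in \cite{KL} it comes from the Gaussian correlation inequality. Neither tool is available for $X$ or $\Gamma$.

We use only the easy direction: a time that is slow on a long range of scales is slow on a shorter range. Let $N_n$ count the slow times on a grid of mesh $2^{-n}$. Cutting time into $2^k$ pieces bounds $N_n$ by a sum of rescaled counts $N_{n-k}$. Each piece starts from a profile over which we have no control, so we maximize the moments of $N_n$ over \emph{all} initial profiles. For geodesics we maximize the count itself over all geodesics in a window. A martingale inequality then shows that a high moment of $N_n$ is comparable to its mean, at those $n$ where the suitably normalized mean sets a record. This produces Frostman measures (Proposition \ref{prop:frostman}).

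By compactness, \emph{some} initial condition, or \emph{some} geodesic, has a slow set of the desired dimension with positive probability. Two zero--one laws transfer this to every initial condition and every geodesic. They rest on Brownian absolute continuity \cite{SV} and on the local limit of a geodesic \cite{DSV}.

For Theorem \ref{thm:exp} we split $B$ and $\cL$ into independent pieces, one for each scale. We approximate $X$ on one scale by a function of the nearby pieces, using the landscape replacement technique of \cite[Section 5]{DGL}, and apply the Lov\'asz local lemma. For strict monotonicity we observe that, given $\cL$, the upper constraint on $X$ is a barrier for $B$, while the lower constraint is increasing in $B$. Harris's inequality then applies. Finally, slow points on geodesics are constructed by removing bad intervals scale by scale. This follows Kahane's approach \cite{Kah}, with a recursion of the kind used for fractal percolation in \cite{CCD}.

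\subsection{Literature review}
Geodesics are H\"older continuous of every order below $2/3$, and heights are H\"older continuous in time of every order below $1/3$ \cite{DOV,MQR}. Dauvergne, Sarkar and Vir\'ag \cite{DSV} showed that geodesics are not uniformly H\"older-$2/3$. These results and the law of the iterated logarithm \cite{DGL} concern the roughest times or a typical time. To our knowledge, the existence of slow points was not known for either curve.

Dimensions have been computed for other exceptional sets. These include endpoints of disjoint geodesics \cite{BGH}, zeros of a geodesic \cite{GZ}, times with several maximizers \cite{CHHM}, and endpoints of geodesic networks \cite{Dau}. In those problems the exponents are explicit. The result closest in form to ours is the formula $1-\lambda(\theta)$ of Khoshnevisan and Lee \cite{KL} for fractional Brownian motion. Proposition \ref{prop:frostman} is a probabilistic relative of a theorem of Furstenberg \cite{Fur}: a compact family of sets that is closed under magnification has a member whose Hausdorff dimension equals the maximal box-counting exponent.

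\subsection*{Outline}
Section \ref{sec:tools} lists the known results that we use. Section \ref{sec:dim} relates first moments to dimension, and Section \ref{sec:01} proves the zero--one laws. Section \ref{sec:exp} contains the multiscale estimates. The theorems are proved in Section \ref{sec:main}. Appendix \ref{app} proves a moment inequality.

\section{Basic framework and tools}\label{sec:tools}

Constants $c,C>0$ may change from line to line. Let $\cF_t$ be generated by the landscape between times $0$ and $t$. All $\sigma$-fields are completed. Events asserting the existence of a geodesic, a slow point or a Frostman measure with given Borel properties are analytic, and hence measurable. We write
\[
\cK(x,s;y,t)=\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}.
\]

\subsection{The directed landscape}

\begin{lemma}[{\cite[Lemma 10.2 and Corollary 10.7]{DOV}}]\label{lem:DL}
The law of $\cK$ is invariant under translations of space and time, under shears $(x,t)\mapsto(x+at,t)$, and under the scaling that multiplies height, space and time by $a$, $a^2$ and $a^3$. There is a random variable $\Xi$ with $\P(\Xi>v)\le Ce^{-cv^{3/2}}$ such that, for all $\mathbf u=(x,s;y,t)$,
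\begin{equation}\label{eq:shape}
|\cK(\mathbf u)|\le\Xi\,(t-s)^{1/3}\log^2\frac{(\|\mathbf u\|+2)^2}{t-s}.
\end{equation}
\end{lemma}

The variable $\cL(0,0;0,1)$ has the GUE Tracy--Widom law, which has negative mean and is unbounded above \cite{TW}. The quantity $\osc$ is unchanged by translations and by the scaling. For geodesics it is also unchanged by shears.

\subsection{The KPZ fixed point}

\begin{lemma}\label{lem:FP}
\begin{enumerate}[(a)]
\item \cite{MQR} For each $t>0$, the function $\h^B_t(\cdot)-\h^B_t(0)$ has the law of $B$. Consequently $X$, which is self-similar of index $1/3$, has stationary increments.
\item \cite[Theorem 1.2]{SV} If $f$ is admissible and $0<t<T_f$, then the law of $\h^f_t(\cdot)-\h^f_t(0)$ on $[-1,1]$ is absolutely continuous with respect to that of $B$.
\item \cite{BR,FV} As $v\to\infty$, $\P(|X(1)|>v)=\exp(-(\frac23+o(1))v^{3/2})$.
\item \cite[Proposition 4.7]{DGL} For $v>0$, $\P(\sup_{t\in[0,1]}|X(t)|>v)\le Ce^{-cv^{3/2}}$.
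\end{enumerate}
\end{lemma}

Part (d) is stated in \cite{DGL} for short intervals near time $1$. The form above follows by (a).

\subsection{Geodesics}
The geodesic between two fixed points is almost surely unique \cite[Theorem 12.1]{DOV}. We denote by $\gamma$ the geodesic on $[0,1]$ with $\gamma(0)=\gamma(1)=0$.

\begin{lemma}\label{lem:geo}
The following hold almost surely.
\begin{enumerate}[(a)]
\item \cite[Lemmas 3.1 and 3.3]{DSV} Suppose the endpoints of geodesics $\pi_j$ converge to $(x,s)$ and $(y,t)$, where $s<t$. Then a subsequence converges, locally uniformly on $(s,t)$, to a geodesic $\pi$ between these points. If that geodesic is unique, then on each compact subset of $(s,t)$ we have $\pi_j=\pi$ for all large $j$.
\item \cite{Dau,Bha} On each compact subinterval of the interior of its domain, any geodesic coincides with a geodesic that has rational endpoints.
\item \cite{RV,BSS} The semi-infinite geodesic $\Gamma$ exists and is unique. The point $\Gamma(1)$ maximizes $\cL(0,0;y,1)+W(y)$, where the Busemann function $W$ is a two-sided Brownian motion.
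\end{enumerate}
\end{lemma}

By uniqueness, $\Gamma$ is self-similar of index $2/3$. Comparing the maximum in (c) with the value at $y=0$ gives $|\Gamma(1)|\le C(1+\Xi+\sup_y|W(y)|/(1+|y|))$. So $\Gamma(1)$ has moments of all orders.

For $t\in(0,1)$ and small $\e>0$, let $x_{t,\e}$ maximize $\cL(0,0;x,t)+\cL(x,t+\e;0,1)$. Translate $(x_{t,\e},t)$ to the origin and rescale $[t,t+\e]$ to $[0,1]$. This turns $\cL$ and $\gamma$ into a landscape $\cL_{t,\e}$ on the time interval $[0,1]$ and a geodesic $\gamma_{t,\e}$ of it. Since $x_{t,\e}$ is independent of the landscape in $[t,t+\e]$, the law of $\cL_{t,\e}$ is exactly that of $\cL$ on $[0,1]$.

\begin{lemma}[Local limit and asymptotic independence \cite{DSV}]\label{lem:local}
Let $W$ be a two-sided Brownian motion and $R$ a two-sided Bessel-$3$ process, with $W,R,\cL$ independent. Almost surely the function
\begin{equation}\label{eq:BB}
(x,y)\mapsto W(x)-R(x)+\cL(x,0;y,1)-W(y)-R(y)
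\end{equation}
has a unique maximizer $(\Pi_0,\Pi_1)$. As $\e\downarrow0$, the triple $(\cL_{t,\e},\gamma_{t,\e}(0),\gamma_{t,\e}(1))$ converges in law to $(\cL,\Pi_0,\Pi_1)$. The triples at two distinct fixed times converge jointly to independent copies.
\end{lemma}

\section{From first moments to Hausdorff dimension}\label{sec:dim}

\subsection{Covering the slow points}
The upper bounds come from the following standard argument.

\begin{lemma}\label{lem:cover}
Let $\varphi$ be a random continuous function on $[0,\infty)$, let $0<\theta<\theta'$, and let $\beta\in\R$. Suppose that for each $r\in(0,1]$ and all sufficiently small $\e$,
\[
\sup_{s\in[1,3]}\P\big(|\varphi(s+u)-\varphi(s)|\le\theta'u^H\text{ for all }u\in[\e,r]\big)\le\e^\beta.
\]
Then $\dim(S_\theta(\varphi)\cap[1,2])\le1-\beta$ almost surely.
\end{lemma}

\begin{proof}
Fix $\theta_1\in(\theta,\theta')$. Let $S^r$ be the set of $t\in[1,2]$ such that $|\varphi(t+u)-\varphi(t)|\le\theta_1u^H$ for $0\le u\le2r$. Countably many of these sets cover $S_\theta(\varphi)\cap[1,2]$. Choose $M\ge1$ with $\theta_1((1+1/M)^H+M^{-H})\le\theta'$. If $t\in S^r$ and $s\in\e\Z\cap[t,t+\e)$, then
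\[
|\varphi(s+u)-\varphi(s)|\le\theta_1\big((u+\e)^H+\e^H\big)\le\theta'u^H,\qquad u\in[M\e,r].
\]
So $S^r$ is covered by intervals of length $\e$ whose expected number is $O(\e^{\beta-1})$. By Fatou's lemma, $\dim S^r\le1-\beta$ if $\beta\le1$, and $S^r$ is empty if $\beta>1$.
\end{proof}

\subsection{Frostman measures at record scales}
Let $D_n=2^{-n}\Z\cap[0,1)$ and $I_{k,i}=[i2^{-k},(i+1)2^{-k})$. Call a nonempty set $Z\subset D_n$ \emph{$(d,C)$-spread} if
\[
|Z\cap I_{k,i}|\le C2^{-dk}|Z|\qquad\text{for all }0\le k\le n\text{ and }0\le i<2^k.
\]

\begin{definition}[Splitting family]
Let $\Lambda$ be an index set. For $f\in\Lambda$ and $n\ge0$, let $\cZ_n(f)$ be a nonempty random collection of subsets of $D_n$. Put
\[
N_n(f)=\max_{Z\in\cZ_n(f)}|Z|,\qquad m_q(n)=\sup_{f\in\Lambda}\E\,N_n(f)^q.
\]
The family is \emph{$A$-splitting} if, for all $f$, all $0\le k\le n$ and all $0\le i<2^k$, there is an $\cF_{(i+4)2^{-k}}$-measurable variable $Y_{k,i}$ such that
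\begin{equation}\label{eq:split}
\max_{Z\in\cZ_n(f)}|Z\cap I_{k,i}|\le Y_{k,i},\qquad
\E\big[Y_{k,i}^q\,\big|\,\cF_{i2^{-k}}\big]\le A2^km_q(n-k)\quad(q=1,2,\dots).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:frostman}
Let $A\ge1$ and $0<d<d'$. There are $c_0,C_0>0$, depending only on $A,d,d'$, with the following property. If an $A$-splitting family satisfies $\sup_n2^{-d'n}m_1(n)=\infty$, then for infinitely many $n$ there is $f\in\Lambda$ with
\[
\P\big(\cZ_n(f)\text{ contains a $(d,C_0)$-spread set}\big)\ge c_0.
\]
\end{proposition}

\begin{proof}
Fix an integer $p\ge2$ with $(d'-d)p\ge3$, and write $\nu(n)=m_p(n)^{1/p}$.

\smallskip\noindent\textbf{Step 1: A recursion for the $p$th moment.}
We have $N_n(f)\le\sum_iY_{k,i}$. Divide this sum into four according to the residue of $i$ modulo $4$. By \eqref{eq:split}, Lemma \ref{lem:ros} applies to each part, and we get
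\[
\nu(n)\le4p2^p\big[A4^km_1(n-k)+(A4^k)^{1/p}\nu(n-k)\big],\qquad n\ge k.
\]
Since $2/p<d'$, we can fix $k\ge1$ so that $4p2^p(A4^k)^{1/p}2^{-d'k}\le1/2$. Put
\[
a(n)=1\vee\max_{l\le n}2^{-d'l}m_1(l),\qquad C_1=8p2^pA4^k.
\]
Then $2^{-d'n}\nu(n)\le\frac12C_1a(n)+\frac12\,2^{-d'(n-k)}\nu(n-k)$ for $n\ge k$. For $n<k$ we have $\nu(n)\le2^n\le C_1$. By induction, $2^{-d'n}\nu(n)\le C_1a(n)$ for all $n$.

\smallskip\noindent\textbf{Step 2: Record scales.}
By hypothesis, $a(n)=2^{-d'n}m_1(n)$ for infinitely many $n$. For such $n$, Step 1 gives
\begin{equation}\label{eq:record}
\nu(n-l)\le C_12^{-d'l}m_1(n),\qquad0\le l\le n.
\end{equation}
Choose $f$ with $\E N_n(f)\ge m_1(n)/2$. The Paley--Zygmund inequality and \eqref{eq:record} with $l=0$ give
\[
\P\big(N_n(f)\ge m_1(n)/4\big)\ge(4C_1)^{-2}=:2c_0.
\]
By Markov's inequality, \eqref{eq:split} and \eqref{eq:record},
\[
\P\big(Y_{l,i}>M2^{-dl}m_1(n)\text{ for some }l,i\big)
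\le A(C_1/M)^p\sum_{l\ge0}4^l2^{-(d'-d)pl}\le2A(C_1/M)^p.
\]
Choose $M$ so that this is at most $c_0$. With probability at least $c_0$, a largest member of $\cZ_n(f)$ is then $(d,4M)$-spread.
\end{proof}

Call $t$ \emph{$(\theta,n)$-slow} for $\varphi$ if $\varphi$ is defined on $[t,t+3]$ and
\[
|\varphi(t+u)-\varphi(t)|\le\theta u^H\qquad\text{for all }u\in[2^{-n},3].
\]

\begin{lemma}\label{lem:limit}
Let $d>0$, $\theta_j\to\theta$ and $n_j\to\infty$. Let $Z_j\subset D_{n_j}$ be a $(d,C_0)$-spread set of $(\theta_j,n_j)$-slow times for a continuous function $\varphi_j$. Suppose $\varphi_j\to\varphi$ locally uniformly on $(a,a')$, where $a\le\liminf_j\min Z_j$ and $a'>\limsup_j\max Z_j$. Then $\dim S_\theta(\varphi)\ge d$.
\end{lemma}

\begin{proof}
Let $\mu$ be a subsequential weak limit of the uniform probability measures on $Z_j$. Then $\mu(I)\le C|I|^d$ for all intervals $I$, so $\mu$ is carried by $(a,a')$. Every $t\in(a,a')$ in the support of $\mu$ is a subsequential limit of points of $Z_j$. Hence $|\varphi(t+u)-\varphi(t)|\le\theta u^H$ for all small $u>0$. The mass distribution principle completes the proof.
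\end{proof}

\section{Zero--one laws}\label{sec:01}

In this section we fix $\theta>0$ and $d\in\R$. A function $\varphi$ is \emph{rich} on an interval $I$ if $\dim S_\theta(\varphi|_I)>d$, and it is \emph{rich} if it is rich on its domain. For $d<0$ this just means that the slow set is nonempty. If countably many open intervals cover the interior of the domain, then a rich function is rich on one of them.

\subsection{The KPZ fixed point}

\begin{proposition}\label{prop:01h}
One of the following holds.
\begin{enumerate}[(i)]
\item For each admissible $f$, almost surely $X^f$ is not rich on $(0,T_f)$.
\item For each admissible $f$, almost surely $X^f$ is rich on every nonempty open subinterval of $(0,T_f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $g(u)=\max_{|z|\le1}[B(z)+\cL(z,0;0,u)]$. For fixed $s\in(0,T_f)$, \eqref{eq:comp} gives
\begin{equation}\label{eq:restart}
X^f(s+u)-X^f(s)=\max_{z\in\R}\big[\h^f_s(z)-\h^f_s(0)+\cL(z,s;0,s+u)\big].
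\end{equation}
By Lemma \ref{lem:FP}(b) and independence, any almost sure property of the maximization problem defining $g$ holds for \eqref{eq:restart} restricted to $|z|\le1$.

By \eqref{eq:shape}, $\h_s^f(z)\le C(1+z^2)$ with a random $C$, uniformly for $s$ in a compact subset of $(0,T_f)$. Also $X^f$ is bounded on such a set. A second use of \eqref{eq:shape} gives the following.
\begin{equation}\label{eq:localize}
\parbox{0.8\textwidth}{For $u$ below a random threshold, which is locally uniform in $s$, all maximizers in \eqref{eq:restart} lie in $(-1,1)$.}
\end{equation}

\smallskip\noindent\textbf{Case 1: $X$ is almost surely not rich.}
Fix a compact interval $I\subset(0,\infty)$. Let $\mathsf A_I$ be the event that for no $u\in I$ is the maximum $g(u)$ attained at $z=\pm1$. The function
\[
\psi(z)=\min_{u\in I}\,[g(u)-\cL(z,0;0,u)]
\]
is continuous and grows quadratically. On $\mathsf A_I$ it satisfies $\psi(\pm1)>B(\pm1)$. So on $\mathsf A_I$, conditionally on $\cL$ and $B|_{[-1,1]}$, there is positive probability that $B\le\psi$ outside $[-1,1]$. When this happens, $X=g$ on $I$. It follows that
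\[
\P(\mathsf A_I\text{ occurs and $g$ is rich on }I)=0.
\]
Transfer this statement to \eqref{eq:restart}, for all rational $s$ and all $I$ with rational endpoints. By \eqref{eq:localize}, almost surely every time in $(0,T_f)$ has a neighborhood on which $X^f$ is not rich. This gives (i).

\smallskip\noindent\textbf{Case 2: $X$ is rich with probability $\rho>0$.}
The events $\{X\text{ is rich on }(0,r)\}$ increase with $r$, and by scaling they all have the same probability. So their intersection $\mathsf G$ has probability $\rho$. For each $\delta>0$, \eqref{eq:shape} shows that the maximum defining $X(u)$ is attained in $[-\delta,\delta]$ for all small $u$. Hence $\mathsf G$ is determined by $B|_{[-\delta,\delta]}$ and $\cF_\delta$. It is therefore independent of the pair formed by the increments of $B$ outside $[-\delta,\delta]$ and the landscape after time $\delta$. As $\delta\downarrow0$ these pairs generate all the randomness, by continuity. Thus $\rho=1$.

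Since $g=X$ near $0$, almost surely $g$ is rich on $(0,r)$ for every $r$. Transferring this to all rational $s$ and using \eqref{eq:localize} gives (ii).
\end{proof}

\subsection{Geodesics}

\begin{proposition}\label{prop:01g}
Either almost surely no geodesic is rich, or almost surely every geodesic is rich.
\end{proposition}

\begin{proof}
Suppose a rich geodesic exists with positive probability. By Lemma \ref{lem:geo}(b) and the symmetries, the geodesic from $(0,0)$ to $(1,1)$ is rich with positive probability. When it is rich, it is rich on a compact subinterval of $(0,1)$. By Lemma \ref{lem:geo}(a), there are then $\delta\in(0,1/2)$ and a Borel set $\mathcal E$ of landscapes on $[0,1]$, of positive probability, with the following property. For each landscape in $\mathcal E$, every geodesic $\pi$ on $[0,1]$ with
\[
(\pi(0),\pi(1))\in O:=(-\delta,\delta)\times(1-\delta,1+\delta)
\]
is rich.

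We claim that $\P(\cL\in\mathcal E,\ (\Pi_0,\Pi_1)\in O)>0$. Let $\phi(x)=(1-|x|/\delta)_+$, and add $M(\phi(\cdot)-\phi(\cdot-1))$ to $W$. This increases \eqref{eq:BB} by $2M$ at $(0,1)$, and by at most $M$ outside $O$. So the new maximizer lies in $O$ with probability tending to one as $M\to\infty$. The claim follows from the Cameron--Martin theorem.

Choose a continuous $\psi:\R^2\to[0,1]$ that is positive exactly on $O$. Put
\[
Y_{t,\e}=\mathbf 1_{\mathcal E}(\cL_{t,\e})\,\psi(\gamma_{t,\e}(0),\gamma_{t,\e}(1)),\qquad
\rho=\E[\mathbf 1_{\mathcal E}(\cL)\psi(\Pi_0,\Pi_1)]>0.
\]
The law of $\cL_{t,\e}$ does not depend on $t$ or $\e$, and $\mathbf 1_{\mathcal E}$ can be approximated in $L^1$ of this law by continuous functions with values in $[0,1]$. Lemma \ref{lem:local} therefore gives $\E Y_{t,\e}\to\rho$ and $\E[Y_{t,\e}Y_{t',\e}]\to\rho^2$ for $t\ne t'$.

If $Y_{t,\e}>0$, then $\gamma$ is rich on $[t,t+\e]$. Take distinct times $t_1,\dots,t_k$ in an open interval $I\subset(0,1)$. By Chebyshev's inequality,
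\[
\P(\gamma\text{ is not rich on }I)\le\limsup_{\e\downarrow0}\P\Big(\sum_{i=1}^kY_{t_i,\e}=0\Big)\le\frac1{k\rho}.
\]
Letting $k\to\infty$ shows that $\gamma$ is almost surely rich on every subinterval. By symmetry the same holds for all geodesics with rational endpoints. Lemma \ref{lem:geo}(b) extends it to all geodesics.
\end{proof}

\section{Multiscale estimates}\label{sec:exp}

\subsection{Decomposition into independent scales}
For $j\in\Z$, put $J_j=[4^{-j-1},4^{-j}]$. Let $\omega_j$ consist of the landscape in the time interval $[8^{-j-1},8^{-j}]$ and the increments of $B$ within $J_j$ and within $-J_j$. The $\omega_j$ are independent, and scaling shifts the index $j$.

Put $w_j(r)=2^{-j}(1+4^jr)^{1/4}$. Let $U_j$ be the least number such that
\begin{align*}
|\cK(x,s;y,t)|&\le U_jw_j(|x|\vee|y|)&&\text{for }x,y\in\R\text{ and }8^{-j-1}\le s<t\le8^{-j},\\
|B(x)-B(y)|&\le U_j2^{-j/2}|x-y|^{1/4}&&\text{for }x,y\in J_j\text{ and for }x,y\in-J_j.
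\end{align*}
The variable $U_j$ depends only on $\omega_j$, and the $U_j$ are identically distributed. They have all exponential moments, by \eqref{eq:shape} and the Gaussian tail of the H\"older norm of $B$. Define
\[
V_j=1\vee\sup_{i\in\Z}\frac{U_i}{1+|i-j|}.
\]

\begin{lemma}\label{lem:V}
\begin{enumerate}[(a)]
\item For $x,y\in\R$, $0\le s<t\le1$ and $r=|x|\vee|y|$,
\[
|\cK(x,s;y,t)|\le CV_0^2(1+r)^{1/4},\qquad|B(x)-B(y)|\le CV_0|x-y|^{1/4}(1+r)^{1/2}.
\]
\item For $v\ge1$, $n\ge1$ and $a>0$, we have $\P(V_0>v)\le Ce^{-v}$ and
\[
\P\big(\#\{0\le j<n:V_j>v\}\ge a\big)\le\exp(Cne^{-v}-va/2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By continuity we may assume $s>0$. Cut $[s,t]$ at the times $8^{-i}$. For $i\ge0$ we have $w_i(r)\le2^{-i/2}(1+r)^{1/4}$, so $\sum_{i\ge0}U_iw_i(r)\le CV_0(1+r)^{1/4}$.

For the lower bound on $\cK$, use \eqref{eq:comp} with the intermediate points on the straight segment. The parabolic terms add up exactly, so $\cK\ge-CV_0(1+r)^{1/4}$. For the upper bound, choose maximizing intermediate points, and let $\Delta$ be their largest spatial distance from the segment. Their total parabolic cost exceeds that of the segment by at least $\Delta^2$. Hence
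\[
\cK(x,s;y,t)\le CV_0(1+r+\Delta)^{1/4}-\Delta^2\le CV_0^2(1+r)^{1/4}.
\]
For $B$, cut $[x,y]$ at the points $\pm4^{-i}$. This gives
\[
|B(x)-B(y)|\le2V_0|x-y|^{1/4}\sum_{i:\,4^{-i-1}<r}(1+|i|)2^{-i/2},
\]
and the sum is at most $C(1+r)^{1/2}$.

(b) The first bound is a union bound. For the second, let $d_i$ be the distance from $i$ to $\{0,\dots,n-1\}$. At most $2U_i/v$ indices $j$ satisfy $U_i>v(1+|i-j|)$. So the count is at most $\frac2v\sum_iU_i\mathbf 1\{U_i>v(1+d_i)\}$. Also
\[
\E\exp\big(U_i\mathbf 1\{U_i>v(1+d_i)\}\big)\le1+e^{-v(1+d_i)}\E e^{2U_0}.
\]
Multiply over $i$ and apply Markov's inequality.
\end{proof}

We now approximate $X$ on $[1/8,1]$ using only finitely many $\omega_j$. As in the landscape replacement of \cite[Section 5]{DGL}, we delete the initial part of the landscape. For an integer $G\ge2$, put
\begin{gather*}
\widetilde B(z)=B(z)-B\big((z\wedge4^{-G})\vee(-4^{-G})\big),\\
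\widetilde X(t)=\max_{|z|\le4^G}\big[\widetilde B(z)+\cL(z,8^{-G};0,t)\big],\qquad t\in[1/8,1].
\end{gather*}
The process $\widetilde X$ depends only on $(\omega_i)_{|i|\le G}$.

\begin{lemma}\label{lem:proxy}
For all large $G$, on the event $\{V_0\le G^2\}$ we have $|X-\widetilde X|\le1$ on $[1/8,1]$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-G}$ and $s=\delta^3$. On the given event, $V_G\le(1+G)V_0\le2G^3$. Apply Lemma \ref{lem:V}(a) to $B$, and apply its rescaled version at index $G$ to $\cK$. With $\Delta=|x-z|$ we get
\[
|B(x)-B(z)|+|\cK(x,0;z,s)|\le CG^6(\Delta+\delta)^{1/4}(1+|z|+\Delta)^{1/2}\le\eta\,(1+|z|+\Delta/\delta),
\]
where $\eta=CG^6\delta^{1/4}\le1$. The parabolic cost is $\Delta^2/s\ge(\Delta/\delta)^2$. Maximizing over $x$ for the upper bound, and taking $x=z$ for the lower bound, gives $|\h_s^B(z)-B(z)|\le2\eta(1+|z|)$. Also $|B-\widetilde B|\le CG^2\delta^{1/2}\le\eta$. Thus
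\[
|\h_s^B(z)-\widetilde B(z)|\le3\eta(1+|z|).
\]
By Lemma \ref{lem:V}(a), both $\h_s^B(z)+\cL(z,s;0,t)$ and $\widetilde B(z)+\cL(z,s;0,t)$ differ from $-z^2/(t-s)$ by at most $CG^4(1+|z|)$. Their maximizers therefore satisfy $|z|\le CG^4\le4^G$. Hence $|X(t)-\widetilde X(t)|\le C\eta G^4\le1$.
\end{proof}

\subsection{Asymptotics of the height exponent}

\begin{proposition}\label{prop:asym}
We have $\lambda_0(\theta)\ge c\theta^{-3}$ for $0<\theta\le1$. As $\theta\to\infty$, we have $\lambda_0(\theta)=\exp(-(\frac23+o(1))\theta^{3/2})$.
\end{proposition}

\begin{proof}
Since $P_\theta(\e)$ is monotone in $\e$, we may compute $\lambda_0$ along any geometric sequence.

\smallskip\noindent\textbf{Step 1: Small $\theta$.}
Let $m=\lfloor\theta^{-3}\rfloor$, and divide each interval $[2^{-j},2^{-j+1}]$, $1\le j\le n$, into $m$ equal parts. On the event defining $P_\theta(2^{-n})$, each part $[s,t]$ satisfies
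\[
\cL(0,s;0,t)\le X(t)-X(s)\le3\theta\,2^{-j/3}\le3(t-s)^{1/3}.
\]
By independence, $P_\theta(2^{-n})\le\P(\cL(0,0;0,1)\le3)^{mn}$. This proves the first assertion.

\smallskip\noindent\textbf{Step 2: One scale.}
Let $M_j$ be the maximum of $|X(t)|/t^{1/3}$ on $[8^{-j-1},8^{-j}]$. Then $P_\theta(8^{-n})=\P(M_0,\dots,M_{n-1}\le\theta)$. A union bound over a grid of mesh $1/\theta$ in $[1/8,1]$ gives
\[
\P(M_0>\theta)\le(\theta+1)\Big[\P\big(|X(1)|>\theta-2\theta^{3/4}\big)+\P\Big(\sup_{t\le1/\theta}|X(t)|>\theta^{3/4}\Big)\Big].
\]
The last probability is at most $Ce^{-c\theta^{13/8}}$, by scaling and Lemma \ref{lem:FP}(d). Since $M_0\ge|X(1)|$, Lemma \ref{lem:FP}(c) yields $\P(M_0>\theta)=\exp(-(\frac23+o(1))\theta^{3/2})$.

Take $G=\lceil\theta\rceil$. Define $\widetilde M_0$ from $\widetilde X$ in the same way, and define $\widetilde M_j$ by rescaling. Then $\widetilde M_j$ depends only on $(\omega_i)_{|i-j|\le G}$, and Lemma \ref{lem:proxy} gives
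\begin{equation}\label{eq:MM}
|M_j-\widetilde M_j|\le2\qquad\text{whenever }V_j\le G^2.
\end{equation}
As $\P(V_0>G^2)\le Ce^{-\theta^2}$, it follows that
\begin{equation}\label{eq:ppm}
p_\pm:=\P(\widetilde M_0>\theta\pm2)=\exp\big(-(\tfrac23+o(1))\theta^{3/2}\big).
\end{equation}

\smallskip\noindent\textbf{Step 3: Upper bound on $\lambda_0$.}
Let $d_j$ be the distance from $j$ to $\{0,\dots,n-1\}$. For $j\in\Z$, let $\mathsf E_j$ be the event that $U_j>G^2(1+d_j)$, or that $d_j=0$ and $\widetilde M_j>\theta-2$. If no $\mathsf E_j$ occurs, then $M_0,\dots,M_{n-1}\le\theta$ by \eqref{eq:MM}.

Each $\mathsf E_j$ is independent of the family $\{\mathsf E_i:|i-j|>2G\}$. For large $\theta$ we have $\P(\mathsf E_j)\le2p_-$ and $(1-4p_-)^{4G}\ge1/2$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}, with weights $2\P(\mathsf E_j)$, applies to every finite subfamily. Passing to the limit gives
\[
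P_\theta(8^{-n})\ge\prod_{j\in\Z}\big(1-2\P(\mathsf E_j)\big)\ge c\,(1-4p_-)^n.
\]
Hence $\lambda_0(\theta)\le Cp_-$.

\smallskip\noindent\textbf{Step 4: Lower bound on $\lambda_0$.}
Let $n=3Gm$. The number of $j\in\{0,3G,\dots,3G(m-1)\}$ with $\widetilde M_j>\theta+2$ is binomial with parameters $m$ and $p_+$. It is below $mp_+/2$ with probability at most $e^{-mp_+/8}$. If $M_0,\dots,M_{n-1}\le\theta$, then every such $j$ has $V_j>G^2$, by \eqref{eq:MM}. So for large $\theta$, Lemma \ref{lem:V}(b) gives
\[
P_\theta(8^{-n})\le e^{-mp_+/8}+\exp\big(CGme^{-G^2}-G^2mp_+/4\big)\le2e^{-mp_+/8}.
\]
Thus $\lambda_0(\theta)\ge cp_+/G$. Together with Step 3 and \eqref{eq:ppm}, this proves the second assertion.
\end{proof}

\subsection{Strict monotonicity}

\begin{proposition}\label{prop:strict}
If $0<\theta<\theta'$ and $\lambda_0(\theta')<\infty$, then $\lambda_0(\theta)>\lambda_0(\theta')$.
\end{proposition}

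\begin{proof}
Fix $M>\lambda_0(\theta')$. It suffices to find $\rho<1$ such that, for all $n\ge1$,
\begin{equation}\label{eq:strict}
P_\theta(8^{-n})\le8^{-Mn}+\rho^{n/2}P_{\theta'}(8^{-n}).
\end{equation}

\smallskip\noindent\textbf{Step 1: Reduction to a product.}
Put
\[
g(z)=\min_{t\in[8^{-n},1]}\big[\theta t^{1/3}-\cL(z,0;0,t)\big],
\]
and define $g'$ in the same way with $\theta'$. Let $\mathsf L$ be the event that $X(t)\ge-\theta t^{1/3}$ on $[8^{-n},1]$. Then
\[
P_\theta(8^{-n})=\P(B\le g,\ \mathsf L),\qquad\P(B\le g',\ \mathsf L)\le P_{\theta'}(8^{-n}).
\]

For $0\le j<n$, let $\phi_j$ be the symmetric tent function on $J_j$ of height $\sqrt{3/8}\,2^{-j}$. As in L\'evy's construction, write $B=B^\circ+\sum_{j<n}\xi_j\phi_j$. Here the $\xi_j$ are independent standard normal variables, independent of $\mathcal G=\sigma(B^\circ,\cL)$. The value of $B^\circ$ at the midpoint of $J_j$ is the average of $B$ over the two endpoints.

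Let $\mathsf O\in\mathcal G$ be the event that $B^\circ\le g$ outside the interiors of $J_0,\dots,J_{n-1}$. Let $\alpha_j$ and $\alpha_j'$ be the infima of $(g-B^\circ)/\phi_j$ and $(g'-B^\circ)/\phi_j$ over the interior of $J_j$. Then $\alpha_j\le\alpha_j'$, and $\alpha_j'$ is finite on $\mathsf O$. With coordinatewise inequalities,
\[
\{B\le g\}=\mathsf O\cap\{\xi\le\alpha\},\qquad\mathsf O\cap\{\xi\le\alpha'\}\subset\{B\le g'\}.
\]
Conditionally on $\mathcal G$ and on $\{\xi\le\alpha'\}$, the $\xi_j$ are still independent. The event $\mathsf L$ is increasing in $\xi$, and $\{\xi\le\alpha\}$ is decreasing. Let $\Phi$ be the standard normal distribution function. On $\mathsf O$, Harris's inequality gives
\begin{equation}\label{eq:harris}
\P(\xi\le\alpha,\ \mathsf L\mid\mathcal G)\le\P(\xi\le\alpha',\ \mathsf L\mid\mathcal G)\prod_{j=0}^{n-1}\frac{\Phi(\alpha_j)}{\Phi(\alpha_j')}.
\end{equation}

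\smallskip\noindent\textbf{Step 2: A gain on half of the scales.}
By Lemma \ref{lem:V}(b), we can fix $v$ so that, with probability at least $1-8^{-Mn}$, at least half of the indices $0\le j<n$ have $V_j\le v$. Consider such a $j$. By Lemma \ref{lem:V}(a) and scaling, there is $D=D(v)$ with
\[
|B(z)|\le D2^{-j},\qquad|\cK(z,0;0,t)|\le D2^{-j}\qquad(z\in J_j,\ 0<t\le8^{-j}).
\]
Taking $t=8^{-j}$ shows that $g\le g'\le(\theta'+1+D)2^{-j}$ on $J_j$. Evaluating at the midpoint gives $\alpha_j\le a:=2(\theta'+1+2D)$.

Fix $\eta\in(0,1)$ with $1/(16\eta)-D>\theta'+1+D$. For $z\in J_j$ and $t\le\eta8^{-j}$,
\[
-\cL(z,0;0,t)\ge\big(1/(16\eta)-D\big)2^{-j}>g'(z).
\]
So the minimum defining $g'(z)$ is attained at some $t\ge\eta8^{-j}$. Using this $t$ in the definition of $g$ gives $g'-g\ge\sigma2^{-j}$ on $J_j$, where $\sigma=(\theta'-\theta)\eta^{1/3}$. Since $\phi_j\le2^{-j}$, we get $\alpha_j'\ge\alpha_j+\sigma$.

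As $\Phi$ is log-concave, the ratio $\Phi(x)/\Phi(x+\sigma)$ is nondecreasing in $x$. The $j$th factor in \eqref{eq:harris} is therefore at most $\rho:=\Phi(a)/\Phi(a+\sigma)<1$. So the event that $\mathsf O$ occurs and the product exceeds $\rho^{n/2}$ has probability at most $8^{-Mn}$. This event belongs to $\mathcal G$. Integrating \eqref{eq:harris} over the rest of $\mathsf O$ proves \eqref{eq:strict}.
\end{proof}

\subsection{Geodesics with small and large constants}

\begin{proposition}\label{prop:small}
We have $\kappa_0(\theta)\to\infty$ as $\theta\downarrow0$.
\end{proposition}

\begin{proof}
Let $\chi(\theta)$ be the probability that some geodesic $\pi$ on $[1,2]$ satisfies $|\pi(t)|\le2\theta t^{2/3}$ throughout. If such a geodesic exists for every $\theta>0$, then the zero function is a geodesic, by continuity of $\cL$. In that case, for every $m$,
\[
\cL(0,1;0,2)=\sum_{i=1}^m\cL\big(0,1+\tfrac{i-1}m;0,1+\tfrac im\big).
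\]
The right side is $m^{-1/3}$ times a sum of $m$ independent Tracy--Widom variables, so it tends to $-\infty$ in probability. Hence $\chi(\theta)\to0$ as $\theta\downarrow0$.

Fix $r$ and let $\e\le\theta^3$ be small. Suppose that the event defining $Q_\theta(\e,r)$ occurs and that $|\Gamma(1)|\le1/\e$. Then some $x\in\e\Z$ with $|x|\le1/\e$ satisfies $|\Gamma(1+u)-x|\le2\theta u^{2/3}$ for all $u\in[\e,r]$. For fixed $x$, each dyadic interval $[2^{-j},2^{-j+1}]\subset[\e,r]$ thus requires an event of probability $\chi(\theta)$ in the corresponding time strip. These events are independent, so
\[
Q_\theta(\e,r)\le\P(|\Gamma(1)|>1/\e)+3\e^{-2}\chi(\theta)^{\log_2(r/\e)-2}.
\]
Since $\Gamma(1)$ has all moments, $\kappa_0(\theta)\ge\log_2(1/\chi(\theta))-2$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $b$ be a sufficiently large power of $8$, and let $\theta=2b^{5/3}$. With positive probability, $\dim S_\theta(\gamma)\ge\log(b-2)/\log b$.
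\end{proposition}

\begin{proof}
A \emph{box} consists of a closed time interval $I$ and a center $x\in\R$. A geodesic \emph{fits} the box if it is defined on $I$ and stays within $b^{1/3}|I|^{2/3}$ of $x$ there. We make the next two definitions for the unit box $([0,1],0)$, and extend them to all boxes by translation and scaling.

Divide $[0,1]$ into $b$ equal \emph{slots}. The \emph{children} of the unit box are the boxes formed by a slot and a center $lb^{-2/3}$, where $l\in\Z$ and $|l|\le b$. There are at most $3b^2$ children. The unit box is \emph{good} if
\[
|\cK(x,s;y,t)|\le b^{1/3}\big((t-s)\vee b^{-1}\big)^{1/3}\qquad\text{for }|x|,|y|\le b^{1/3}\text{ and }0\le s<t\le1.
\]
By \eqref{eq:shape}, a box fails to be good with probability $u_0\le\P(\Xi>cb^{1/3}/\log^2b)\le e^{-b^{1/4}}$.

\smallskip\noindent\textbf{Step 1: A geodesic that fits a good box fits a child in every slot.}
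Let $\pi$ fit the unit box, assumed good. Take $s<u<t$ in $[0,1]$ with $\ell=t-s\ge1/b$. Let $\Delta$ be the distance of $\pi(u)$ from the chord of $\pi$ over $[s,t]$. The geodesic identity gives
\[
4\Delta^2/\ell\le\cK(\pi(s),s;\pi(u),u)+\cK(\pi(u),u;\pi(t),t)-\cK(\pi(s),s;\pi(t),t)\le3b^{1/3}\ell^{1/3}.
\]
So $\Delta\le b^{1/6}\ell^{2/3}$. In particular, passing from $[s,t]$ to one of its halves changes the slope of the chord by at most $2b^{1/6}\ell^{-1/3}$.

The chord over $[0,1]$ has slope at most $2b^{1/3}$ in absolute value. Summing over $\ell=1,\frac12,\dots,\frac2b$ shows that the chord over a slot has slope at most $2b^{1/3}+8b^{1/2}$ in absolute value. Within a slot, $\pi$ therefore stays within $(2+9b^{1/6})b^{-2/3}$ of its initial position. That position is within $b^{-2/3}$ of the center of a child. Since $3+9b^{1/6}\le b^{1/3}$ for large $b$, the geodesic fits this child.

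\smallskip\noindent\textbf{Step 2: Renormalization.}
Call a box \emph{$0$-good} if it is good. Call it \emph{$(n+1)$-good} if it is good and all its children that are not $n$-good lie in a single slot. These properties become more restrictive as $n$ grows. They depend only on the landscape in the time interval of the box, so they are independent for children in different slots. If $u_n$ is the probability that a box is not $n$-good, then
\[
u_{n+1}\le u_0+9b^4u_n^2.
\]
For large $b$ we have $36b^4u_0\le1$, and so $u_n\le2u_0$ for all $n$.

Call a box \emph{perfect} if it is $n$-good for every $n$. As there are finitely many children, all children of a perfect box are perfect, apart from those in at most one slot. With probability tending to one as $b\to\infty$, the unit box is perfect and $\gamma$ fits it.

\smallskip\noindent\textbf{Step 3: A Cantor set of slow points.}
On this event, start from the unit box. Keep $b-2$ slots, avoiding the last slot and the exceptional one. By Step 1, $\gamma$ fits a perfect child in each slot that we keep. Repeat the construction in these children. The limit is a compact set of dimension $\log(b-2)/\log b$.

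Let $t>0$ belong to this set, and let $b^{-j-2}<u\le b^{-j-1}$. Since last slots were discarded, $t$ and $t+u$ lie in a common box of time length $b^{-j}$ that $\gamma$ fits. Hence $|\gamma(t+u)-\gamma(t)|\le2b^{1/3}b^{-2j/3}\le\theta u^{2/3}$.
\end{proof}

\section{Proof of main results}\label{sec:main}

In part (a) of Theorems \ref{thm:height} and \ref{thm:geo}, it suffices to treat a fixed $\theta$. Indeed, we may then apply the result to all rational $\theta$ and to the countably many discontinuities of the exponent. Monotonicity of $S_\theta$ gives the remaining values.

\subsection{The KPZ fixed point: Proof of Theorems \ref{thm:height} and \ref{thm:exp}}

\subsubsection{The exponent}
The asymptotic statements of Theorem \ref{thm:exp} follow from Proposition \ref{prop:asym}. Suppose $\theta<\theta'$ and $\lambda(\theta)<\infty$. For $\theta_1\in(\theta,\theta')$, Proposition \ref{prop:strict} gives
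\[
\lambda(\theta)\ge\lambda_0(\theta_1)>\lambda_0(\theta')\ge\lambda(\theta').
\]
This proves Theorem \ref{thm:exp}. It follows that $0<\theta_*<\infty$, that $\lambda>1$ on $(0,\theta_*)$, and that $\lambda<1$ on $(\theta_*,\infty)$. So part (b) of Theorem \ref{thm:height} follows from part (a), which we now prove.

\subsubsection{Upper bound}
Let $\beta<\lambda(\theta)$, and choose $\theta'>\theta$ with $\beta<\lambda_0(\theta')$. By Lemma \ref{lem:FP}(a), the probability in Lemma \ref{lem:cover} for $\varphi=X$ equals $P_{\theta'}(\e/r)$. Hence $\dim(S_\theta(X)\cap[1,2])\le1-\beta$ almost surely. Since $B$ is almost surely admissible with $T_B=\infty$, this rules out alternative (ii) of Proposition \ref{prop:01h} for $d=1-\beta$. So alternative (i) holds. Now let $\beta\uparrow\lambda(\theta)$.

\subsubsection{Lower bound}
Suppose $\lambda(\theta)<1$, and fix $0<d<d'<1-\lambda(\theta)$. By Proposition \ref{prop:01h}, it suffices to find one admissible $f$ with $\P(\dim S_\theta(X^f)\ge d)>0$.

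\smallskip\noindent\textbf{Step 1: A splitting family.}
Let $\Lambda$ be the set of continuous $f:\R\to\R$ with $T_f=\infty$. This class is preserved by scaling. By \eqref{eq:shape}, it is also preserved by the evolution $f\mapsto\h_s^f$. Fix $j\ge1$ and put $\theta_j=\theta+1/j$. Let $\cZ_n(f)$ have a single member, the set of all $t\in D_n$ that are $(\theta_j,n)$-slow for $X^f$.

Restart the evolution at time $i2^{-k}$, and rescale so that $I_{k,i}$ becomes $[0,1)$. Every $(\theta_j,n)$-slow time in $I_{k,i}$ becomes a $(\theta_j,n-k)$-slow time of the rescaled process. Let $Y_{k,i}$ be the count $N_{n-k}$ for that process. It is $\cF_{(i+4)2^{-k}}$-measurable. Given $\cF_{i2^{-k}}$, the rescaled process is a KPZ fixed point started from an element of $\Lambda$. So the family is $1$-splitting.

Since $B\in\Lambda$ almost surely, $m_1(n)\ge2^nP_{\theta_j}(2^{-n}/3)$. As $\lambda_0(\theta_j)\le\lambda(\theta)<1-d'$, we have $\sup_n2^{-d'n}m_1(n)=\infty$. Proposition \ref{prop:frostman} now gives $n_j\ge j$, a deterministic $f_j\in\Lambda$, and an event $\mathsf E_j$ of probability at least $c_0$. On this event $X^{f_j}$ has a $(d,C_0)$-spread set of $(\theta_j,n_j)$-slow times. The constants $c_0$ and $C_0$ do not depend on $j$.

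\smallskip\noindent\textbf{Step 2: Compactness of the initial data.}
Adding a constant to $f_j$, we may assume that $\max_z[f_j(z)-\frac25z^2]=0$. By \eqref{eq:shape}, there is a constant $D$ such that, with probability greater than $1-c_0$,
\[
\cL(z,0;0,3)\ge-\tfrac25z^2-D\quad\text{and}\quad\cL(z,0;0,2)\le-\tfrac9{20}z^2+D\qquad\text{for all }z.
\]
This event intersects $\mathsf E_j$. On $\mathsf E_j$ there is a $(\theta_j,n_j)$-slow time in $[0,1)$, and so $X^{f_j}(3)-X^{f_j}(2)\le3(\theta+1)$. We obtain the deterministic bound
\[
\max_z\big[f_j(z)-\tfrac9{20}z^2\big]\ge-D',\qquad D'=2D+3(\theta+1).
\]
Since $f_j(z)\le\frac25z^2$, a maximizer $z_j$ satisfies $z_j^2\le20D'$ and $f_j(z_j)\ge-D'$.

Pass to a subsequence along which the hypographs of $f_j$ converge locally to that of an upper semicontinuous function $f$. This means that $\limsup f_j(y_j)\le f(y)$ whenever $y_j\to y$, and that $f_j(y_j)\to f(y)$ for some sequence $y_j\to y$. Then $f(z)\le\frac25z^2$, and $f\ge-D'$ at any limit point of $(z_j)$. So $f$ is admissible and $T_f\ge5/2$.

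Let $t_j\to t\in(0,2)$. By \eqref{eq:shape} and the bounds just proved, the maximizers defining $X^{f_j}(t_j)$ stay bounded. Continuity of $\cL$ then gives $X^{f_j}(t_j)\to X^f(t)$. So almost surely $X^{f_j}\to X^f$ locally uniformly on $(0,2)$.

With probability at least $c_0$, infinitely many of the events $\mathsf E_j$ occur. Lemma \ref{lem:limit} then gives $\dim S_\theta(X^f)\ge d$. This completes the proof of Theorem \ref{thm:height}. \qed

\subsection{Geodesics: Proof of Theorem \ref{thm:geo}}
By self-similarity, for $s>0$,
\begin{equation}\label{eq:Qscale}
\P\big(|\Gamma(s+u)-\Gamma(s)|\le\theta u^{2/3}\text{ for all }u\in[\e,r]\big)=Q_\theta(\e/s,r/s).
\end{equation}

\subsubsection{Upper bound}
Let $\beta<\kappa(\theta)$, and choose $\theta'>\theta$ with $\beta<\kappa_0(\theta')$. For $s\in[1,3]$ and small $\e$,
\[
Q_{\theta'}(\e/s,r/s)\le Q_{\theta'}(\e,r/3)\le\e^\beta.
\]
Lemma \ref{lem:cover} gives $\dim(S_\theta(\Gamma)\cap[1,2])\le1-\beta$. By Proposition \ref{prop:01g}, almost surely $\dim S_\theta(\pi)\le1-\beta$ for all geodesics $\pi$. Now let $\beta\uparrow\kappa(\theta)$.

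\subsubsection{Lower bound}
Suppose $\kappa(\theta)<1$, and fix $0<d<d'<1-\kappa(\theta)$. By Proposition \ref{prop:01g}, it suffices to show that with positive probability some geodesic $\pi$ has $\dim S_\theta(\pi)\ge d$.

\smallskip\noindent\textbf{Step 1: A splitting family.}
Fix $j\ge1$ and put $\theta_j=\theta+1/j$. The index set is now a single point. Let $\cZ_n$ consist of the sets $Z\subset D_n$ for which there is one geodesic $\pi$, with domain in $[0,4]$, such that every $t\in Z$ is $(\theta_j,n)$-slow for $\pi$ and has $|\pi(t)|\le\theta+2$.

Take such $Z$ and $\pi$, and suppose that $Z\cap I_{k,i}$ is nonempty, with first point $t_0$. Because $t_0$ is slow, $|\pi(t)-\pi(t_0)|\le(\theta+1)2^{-2k/3}$ for all $t\in Z\cap I_{k,i}$. So there is an integer $l$, with $|l|\le(\theta+2)2^{2k/3}+1$, such that
\[
|\pi(t)-l2^{-2k/3}|\le(\theta+2)2^{-2k/3}\qquad\text{for all }t\in Z\cap I_{k,i}.
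\]
Translate $(l2^{-2k/3},i2^{-k})$ to the origin and rescale $I_{k,i}$ to $[0,1)$. Restrictions of geodesics are geodesics, so $|Z\cap I_{k,i}|$ is at most the count $N_{n-k}$ of the rescaled landscape.

Let $Y_{k,i}$ be the maximum of these counts over the allowed values of $l$. It depends only on the landscape between times $i2^{-k}$ and $(i+4)2^{-k}$. Bounding $Y_{k,i}^q$ by the sum of the $q$th powers shows that the family is $A$-splitting, with $A=2\theta+7$.

\smallskip\noindent\textbf{Step 2: The first moment.}
Choose $\beta>\kappa(\theta)$ and $\eta>0$ with $\beta+\eta<1-d'$. Since $\kappa_0(\theta_j)<\beta$, there is $r\in(0,1]$ such that $Q_{\theta_j}(\e,r)\ge\e^\beta$ for arbitrarily small $\e$. Fix $k$ with $4\cdot2^{-k}\le r$. For such an $\e$, let $n$ be the largest integer with $2^{-n-k}\ge2\e$. Count the times $s\in1+2^{-k}D_n$ for which $|\Gamma(s)|\le\e^{-\eta}$ and
\[
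|\Gamma(s+u)-\Gamma(s)|\le\theta_ju^{2/3}\qquad\text{for all }u\in[2^{-n-k},3\cdot2^{-k}].
\]
This range of $u$ lies inside $[s\e,sr]$. By \eqref{eq:Qscale} and the moment bounds on $\Gamma(1)$, the expected count is at least $2^n\e^\beta/2$ when $\e$ is small.

After rescaling $[1,1+4\cdot2^{-k}]$ to $[0,4]$, the count is at most a sum of $C\e^{-\eta}$ spatial translates of $N_n$. Here $C$ may depend on $k$ but not on $\e$. Hence $m_1(n)\ge c2^n\e^{\beta+\eta}$, and so $\sup_n2^{-d'n}m_1(n)=\infty$.

\smallskip\noindent\textbf{Step 3: Passing to the limit.}
Apply Proposition \ref{prop:frostman} for each $j$, choosing $n_j\ge j$. Its constants do not depend on $j$. With probability at least $c_0$, for infinitely many $j$ the $j$th collection $\cZ_{n_j}$ contains a $(d,C_0)$-spread set $Z_j$. Let $\pi_j$ be a corresponding geodesic, restricted to $[\min Z_j,\max Z_j+3]$. Its endpoints are bounded and its time length is at least $3$. By Lemma \ref{lem:geo}(a), a subsequence converges to a geodesic $\pi$. Lemma \ref{lem:limit} gives $\dim S_\theta(\pi)\ge d$. This proves part (a).

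\subsubsection{The critical constant}
Proposition \ref{prop:small} shows that $\kappa(\theta)\to\infty$ as $\theta\downarrow0$. Proposition \ref{prop:large} and the upper bound give
\[
\kappa(2b^{5/3})\le1-\frac{\log(b-2)}{\log b},
\]
so $\kappa(\theta)\to0$ as $\theta\to\infty$.

Apply Proposition \ref{prop:01g} with $d=-1$. For each $\theta$, either almost surely all the sets $S_\theta(\pi)$ are empty, or almost surely all are nonempty. Let $\theta_{\rm geo}$ be the infimum of the $\theta$ for which the second case holds. By part (a) and the two limits of $\kappa$, it lies in $(0,\infty)$. Taking rational $\theta$ on either side of $\theta_{\rm geo}$ proves part (b). \qed

\appendix
\section{A technical lemma}\label{app}

The following is a special case of the Burkholder--Rosenthal inequality \cite{Bur}. We include its short proof.

\begin{lemma}\label{lem:ros}
Let $p\ge2$ be an integer. Let $Y_1,\dots,Y_m\in L^p$ be nonnegative and adapted to a filtration $(\mathcal G_i)_{i\ge0}$. Suppose $\E[Y_i\mid\mathcal G_{i-1}]\le a$ for a constant $a$ and all $i$. Then
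\[
\Big\|\sum_{i=1}^mY_i\Big\|_p\le p2^p\Big[ma+\Big(\sum_{i=1}^m\E Y_i^p\Big)^{1/p}\Big].
\]
\end{lemma}

\begin{proof}
Let $T_i=Y_1+\dots+Y_i$ and $T_0=0$. Then
\[
T_i^p-T_{i-1}^p\le pY_iT_i^{p-1}\le p2^{p-1}\big(Y_iT_{i-1}^{p-1}+Y_i^p\big).
\]
Take expectations, condition on $\mathcal G_{i-1}$ in the first term, and sum over $i$. This gives
\[
\|T_m\|_p^p\le p2^{p-1}\Big(ma\|T_m\|_p^{p-1}+\sum_i\E Y_i^p\Big).
\]
According to which term on the right is larger, either $\|T_m\|_p\le p2^pma$ or $\|T_m\|_p^p\le p2^p\sum_i\E Y_i^p$.
\end{proof}

\begin{thebibliography}{CHHM23}

\bibitem[AS16]{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. 4th edition, Wiley, 2016.

\bibitem[BR00]{BR} J.~Baik and E.~M. Rains. Limiting distributions for a polynuclear growth model with external sources. \emph{J. Stat. Phys.} 100, 2000.

\bibitem[BGH22]{BGH} E.~Bates, S.~Ganguly and A.~Hammond. Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. \emph{Electron. J. Probab.} 27, 2022.

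\bibitem[Bha23]{Bha} M.~Bhatia. Duality in the directed landscape and its applications to fractal geometry. arXiv:2301.07704.

\bibitem[Bur73]{Bur} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1, 1973.

\bibitem[BSS24]{BSS} O.~Busani, T.~Sepp\"al\"ainen and E.~Sorensen. The stationary horizon and semi-infinite geodesics in the directed landscape. \emph{Ann. Probab.} 52, 2024.

\bibitem[CCD88]{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields} 77, 1988.

\bibitem[CHHM23]{CHHM} I.~Corwin, A.~Hammond, M.~Hegde and K.~Matetski. Exceptional times when the KPZ fixed point violates Johansson's conjecture on maximizer uniqueness. \emph{Electron. J. Probab.} 28, 2023.

\bibitem[DGL22]{DGL} S.~Das, P.~Ghosal and Y.~Lin. Long and short time laws of iterated logarithms for the KPZ fixed point. arXiv preprint, 2022.

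\bibitem[Dau23]{Dau} D.~Dauvergne. The 27 geodesic networks in the directed landscape. arXiv:2302.07802.

\bibitem[DOV22]{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229, 2022.

\bibitem[DSV22]{DSV} D.~Dauvergne, S.~Sarkar and B.~Vir\'ag. Three-halves variation of geodesics in the directed landscape. \emph{Ann. Probab.} 50, 2022.

\bibitem[Dav83]{Dav} B.~Davis. On Brownian slow points. \emph{Z. Wahrsch. Verw. Gebiete} 64, 1983.

\bibitem[Dvo63]{Dvo} A.~Dvoretzky. On the oscillation of the Brownian motion process. \emph{Israel J. Math.} 1, 1963.

\bibitem[EL22]{EL} C.~Esser and L.~Loosveldt. Slow, ordinary and rapid points for Gaussian wavelets series and application to fractional Brownian motions. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19, 2022.

\bibitem[FV21]{FV} P.~L. Ferrari and B.~Vet\H{o}. Upper tail decay of KPZ models with Brownian initial conditions. \emph{Electron. Commun. Probab.} 26, 2021.

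\bibitem[Fur08]{Fur} H.~Furstenberg. Ergodic fractal measures and dimension conservation. \emph{Ergodic Theory Dynam. Systems} 28, 2008.

\bibitem[GZ22]{GZ} S.~Ganguly and L.~Zhang. Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times. arXiv:2204.01674.

\bibitem[GP83]{GP} P.~Greenwood and E.~Perkins. A conditioned limit theorem for random walk and Brownian local time on square root boundaries. \emph{Ann. Probab.} 11, 1983.

\bibitem[Kah74]{Kah} J.-P. Kahane. Sur l'irr\'egularit\'e locale du mouvement brownien. \emph{C. R. Acad. Sci. Paris} 278, 1974.

\bibitem[KL26]{KL} D.~Khoshnevisan and C.~Y. Lee. On the slow points of fractional Brownian motion. arXiv:2603.07483.

\bibitem[MQR21]{MQR} K.~Matetski, J.~Quastel and D.~Remenik. The KPZ fixed point. \emph{Acta Math.} 227, 2021.

\bibitem[NQR20]{NQR} M.~Nica, J.~Quastel and D.~Remenik. One-sided reflected Brownian motions and the KPZ fixed point. \emph{Forum Math. Sigma} 8, 2020.

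\bibitem[Per83]{Per} E.~Perkins. On the Hausdorff dimension of the Brownian slow points. \emph{Z. Wahrsch. Verw. Gebiete} 64, 1983.

\bibitem[RV21]{RV} M.~Rahman and B.~Vir\'ag. Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.

\bibitem[SV21]{SV} S.~Sarkar and B.~Vir\'ag. Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \emph{Ann. Probab.} 49, 2021.

\bibitem[TW94]{TW} C.~A. Tracy and H.~Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.} 159, 1994.

\end{thebibliography}
\end{document}
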